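\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exem}[prop]{Example}
\numberwithin{equation}{prop}

\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RG}{\mathbb{R}\underline{\Gamma}^\dag}
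\newcommand{\hdag}{{}^\dag}
\newcommand{\LDqc}{LD_{\mathrm{qc}}}
\newcommand{\LDc}{LD_{\mathrm{coh}}}
\newcommand{\Dc}{D^{\mathrm{b}}_{\mathrm{coh}}}
\renewcommand{\sp}{\mathrm{sp}}

\begin{document}
\title{A characterization of overcoherence by curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\PP$ be a smooth formal $\V$-scheme, $X$ a closed subscheme of its special fiber, and $\E\in\Dc(\D^\dag_{\PP,\Q})$ a complex with support in $X$. No Frobenius structure is assumed. We prove that $\E$ is overcoherent if and only if $f^!(\E)$ is coherent for every morphism $f\colon\PP'\to\PP$ of smooth formal schemes with image in $X$. If $X$ is proper and the residue field is uncountable, it suffices to take $\PP'$ of relative dimension at most one. Over any perfect residue field, this test over a single uncountable extension characterizes overcoherence after any base change. The bound one is optimal.
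\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field $k$, and let $\PP$ be a smooth formal $\V$-scheme. Coherence over Berthelot's sheaf $\D^\dag_{\PP,\Q}$ is preserved neither by extraordinary inverse images nor by localization outside a divisor. Caro \cite{C1} therefore calls a coherent complex $\E$ \emph{overcoherent} if $(\hdag T')f^!(\E)$ is coherent for every smooth $f\colon\PP'\to\PP$ and every divisor $T'$ of the special fiber of $\PP'$. Such complexes are stable under all extraordinary inverse images.

In \cite{C5}, a coherent complex $\E$ is called \emph{overcoherent on} a closed subscheme $X$ if $f^!(\E)$ is coherent for every morphism $f\colon\PP'\to\PP$ of smooth formal schemes with image in $X$. The main theorem there, \cite[2.2.1]{C5}, says that the two notions agree for complexes with support in $X$, provided that $\PP$ is proper and $\E$ has a Frobenius structure. The closing remark of that paper suggests that both hypotheses are unnecessary.

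The later progress on recognizing overcoherent complexes relies on Frobenius structures. Overconvergent $F$-isocrystals are overholonomic by Caro and Tsuzuki \cite{CT}, and so are holonomic $F$-complexes on projective smooth formal schemes by Caro \cite{C6}. Without Frobenius, an overconvergent isocrystal need not even be coherent, because of Liouville exponents. In that setting Caro \cite{C7} proved that overcoherence after any base change implies holonomicity.

We prove two characterizations without Frobenius structure. Let $\E$ be a coherent complex with support in $X$.
\begin{enumerate}
\item[(A)] \emph{For any smooth $\PP$, the complex $\E$ is overcoherent if and only if it is overcoherent on $X$} (see \ref{thmA}).
\item[(B)] \emph{Suppose that $X$ is proper, and fix an extension $\V'$ of $\V$ with uncountable residue field. Then $\E$ is overcoherent after any base change if and only if its extraordinary inverse images to points and smooth curves over $\V'$ mapping to $X$ are coherent} (see \ref{thmB}).
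\end{enumerate}
Statement (A) removes both hypotheses from \cite[2.2.1]{C5}. Statement (B) is the main result. It reduces the test from all dimensions to dimension at most one, and points alone do not suffice (see \ref{example}). When $k$ is uncountable one may take $\V'=\V$, so overcoherence with proper support is then preserved by any base change.

\medskip

The paper has three parts. In the first we prove (A). The argument tensors $\E$ with the splitting, due to Berthelot \cite{B4}, that an alteration gives for the constant coefficient. This takes place among inductive systems, so we must compare two meanings of the coherence of $f^!(\E)$, a problem raised and partly solved in \cite{C9}. We then show that a complex with finite fibers is generically given by overconvergent isocrystals. The use of an uncountable field here comes from \cite{C7}, and that of a finite map to affine space from \cite{C6}.

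The second part treats isocrystals that satisfy the Robba condition along a normal crossings divisor. Nothing is assumed about differences of exponents, so logarithmic extensions are not available. We use instead the spectral projectors of $t\,d/dt$, which underlie Dwork's construction of the Christol--Mebkhout exponents (see \cite[Chapter 13]{K1}). We isolate a bound on these projectors that follows from coherence on a curve and spreads from a very general curve by convexity. A compactness argument in the manner of Cartan--Serre and Kiehl shows that this bound implies coherence in every dimension.

In the third part we deduce (B). The reduction to the Robba condition is Kedlaya's form of semistable reduction without Frobenius structure \cite{K2}, which is used only there.

\begin{center}
{\bf Notations}
\end{center}

We write $K$ for the fraction field of $\V$ and $\pi$ for a uniformizer, and we normalize $|p|=p^{-1}$. An \emph{extension} of $\V$ is a local injection $\V\to\V_1$ into a ring of the same kind. It is \emph{large} if the residue field of $\V_1$ is uncountable. Large extensions always exist. An index $\V_1$ denotes base change.

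Formal schemes are smooth, separated and quasi-compact, and roman letters denote their special fibers. (Statement (A) is local, so it does not need the last two conditions.) Divisors are identified with their supports and may be empty. The letter $C$ in an inequality is a constant that may change from line to line.

\section{Overcoherence on a closed subscheme, without Frobenius}

\subsection{Reminders and notations}

\begin{vide}\label{recall}
Write $\LDqc(\PP)$ for Berthelot's category $\underrightarrow{LD}^{\mathrm b}_{\Q,\mathrm{qc}}(\widehat\D^{(\bullet)}_\PP)$ of quasi-coherent inductive systems. For a divisor $T$, let $\LDc(\PP,T)$ be the subcategory of systems that are coherent over $\widehat\D^{(\bullet)}_\PP(T)$. The objects of $\LDc(\PP):=\LDc(\PP,\emptyset)$ are called \emph{coherent}. We use the following facts. General references are \cite[\S4]{B3}, \cite[\S2]{C1} and \cite{C8}.

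(a) The functor $\varinjlim$ is an equivalence from $\LDc(\PP,T)$ to $\Dc(\D^\dag_\PP(\hdag T)_\Q)$, by which we identify the two. Membership in $\LDc(\PP,T)$ is local, and is stable under cones and direct summands. An object of $\LDc(\PP,T)$ whose limit is $\D^\dag_{\PP,\Q}$-coherent is coherent \cite[\S3]{C8}.

(b) The functors $f^!$, $f_+$ and the tensor product act on $\LDqc$ and commute with extensions of $\V$. Coherence is preserved by $f^!$ for smooth $f$, and by $f_+$ for proper $f$. The projection formula holds, as does base change for projections (see also \cite[\S5]{Ab}). The functor $f^!$ depends only on the map of special fibers. If $\X_1$ is a formal scheme over an extension $\V_1$ and $f\colon X_1\to P$ is a $k$-morphism, we write $f^!\E$ for the extraordinary inverse image of $\E_{\V_1}$ on $\X_1$.

(c) For closed $Z\subset P$ there is a triangle $\RG_Z\E\to\E\to\E(\hdag Z)\to$, and $\RG_Z\E$ is the tensor product of $\E$ with $\RG_Z\O$. These functors commute with $f^!$ and $f_+$, satisfy $\RG_Z\RG_{Z'}=\RG_{Z\cap Z'}$, and give Mayer--Vietoris triangles. For a closed immersion $u\colon\X\hookrightarrow\PP$ one has $u^!u_+\simeq\mathrm{id}$ and $u_+u^!\simeq\RG_X$, and $u^!$ preserves the coherence of complexes supported in $X$. If $\E$ is coherent with support in $Z$, then $\RG_Z\E\simeq\E$.

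(d) An isocrystal $M$ on $P\setminus T$, overconvergent along $T$, defines a coherent $\D^\dag_\PP(\hdag T)_\Q$-module $\sp_*M$. A coherent $\D^\dag_\PP(\hdag T)_\Q$-module is of this form if it is $\O_{\PP,\Q}$-coherent outside $T$ (Berthelot, see \cite[2.2.12]{C2}). We call $\E\in\LDc(\PP,T)$ \emph{lisse outside $T$} if all its cohomology sheaves are of this form. In that case, for a divisor $T'\supset f^{-1}(T)$, the complex $(\hdag T')f^!\E$ is lisse outside $T'$. Up to a shift, its cohomology sheaves come from the inverse images of the isocrystals.

Let $X\subset P$ be smooth and closed, with $T\cap X$ a divisor of $X$. Suppose that the extraordinary inverse images of $\E\in\LDqc(\PP)$ to local liftings of $X$ are lisse outside $T\cap X$. Then their cohomology sheaves glue to isocrystals on $X\setminus T$ overconvergent along $T\cap X$. This is \cite[2.5.10]{C4} applied to the cohomology of $\RG_X\E$.

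(e) Let $g\colon\widehat{\mathbb P}^N\times\PP\to\PP$ be the projection. Let $X'$ be a smooth closed subscheme of $\mathbb P^N\times P$ such that $X'\to P$ is a generically \'etale alteration. Then $\O_{\PP,\Q}$ is a direct summand of $g_+\RG_{X'}g^!\O_{\PP,\Q}$ (\cite{B4}; see also the proof of \cite[6.1.4]{C3}).
\end{vide}

\subsection{Coherence of an extraordinary inverse image}

By an \emph{LB-space} we mean an increasing union of a sequence of $K$-Banach spaces, called its steps, with continuous inclusions. A linear map is \emph{bounded} if it sends each step continuously into a step. We need a form of Grothendieck's factorization theorem.

\begin{lemm}\label{lift}
Let $v\colon F\to F'$ be a bounded map of LB-spaces. Let $W$ be a Banach space and $u\colon W\to F'$ a bounded map with $u(W)\subset v(F)$. Then $u=v\sigma$ for a bounded map $\sigma\colon W\to F$.
\end{lemm}

\begin{proof}
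Let $F_m$ be the steps of $F$. The images of the Banach spaces $W\times_{F'}F_m$ cover $W$. By Baire's theorem and the open mapping theorem, one of these spaces maps onto $W$. The surjection splits because $K$ is discretely valued.
\end{proof}

\begin{lemm}\label{reflect}
Let $\E\in\LDc(\PP)$ and $f\colon\PP'\to\PP$. If $\varinjlim f^!\E\in\Dc(\D^\dag_{\PP',\Q})$, then $f^!\E\in\LDc(\PP')$.
\end{lemm}

\begin{proof}
We may take $\PP$ and $\PP'$ affine with coordinates. The rings $\Gamma(\PP,\widehat\D^{(m)}_\PP)$ have finite homological dimension \cite[\S4.4]{B2}. So $\E$ is obtained by extension of scalars from a bounded complex $L$ of finite projective modules at some level. Then $f^!\E$ is represented, up to a shift, by the complexes $\mathcal C_m=\widehat\D^{(m)}_{\PP'\to\PP}\otimes L$. Their terms are $p$-torsion free and $p$-adically complete, with quasi-coherent reductions, and the transition maps are injective. In particular the terms are acyclic on $\PP'$.

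By hypothesis there are a bounded complex $L'$ of finite projective modules on $\PP'$, at some level, and a quasi-isomorphism
\[
\Gamma(\PP',\D^\dag_{\PP',\Q})\otimes L'\longrightarrow\varinjlim\Gamma(\PP',\mathcal C_m)_\Q .
\]
After multiplication by a power of $p$, it comes from compatible maps $\widehat\D^{(m)}_{\PP'}\otimes L'\to\mathcal C_m$ for large $m$. Let $\mathcal K_m$ be their cones, and put $K_m=\Gamma(\PP',\mathcal K_m)$. We show that the system $(\mathcal K_m)$ is zero in $\LDqc(\PP')$.

The complex $\varinjlim K_{m,\Q}$ is exact. Apply \ref{lift} to the Banach spaces of cycles of $K_{m,\Q}$. It shows that a power of $p$ times some transition map $K_m\to K_{m'}$ is zero on cohomology. The complexes have uniformly bounded amplitude, so a composite of sufficiently many such maps is zero in the derived category of $\Gamma(\PP',\O)$-modules. Now
\[
\mathcal K_m\simeq\mathbb R\varprojlim_i\bigl(\O_{\PP'}/\pi^i\otimes^{\mathbb L}_{\Gamma(\PP',\O)}K_m\bigr),
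\]
so this composite is zero on the cohomology sheaves of $\mathcal K_m$. Each system of cohomology sheaves is therefore zero in Berthelot's localized category. By truncation, so is $(\mathcal K_m)$.
\end{proof}

For coherent $\E$, the two meanings of ``$f^!\E$ is coherent'' thus agree, and we no longer distinguish them.

\subsection{Descent along alterations}

\begin{lemm}\label{descent}
Let $\E\in\LDqc(\PP)$, and let $X'\to P$ be a projective, generically \'etale alteration with $X'$ smooth. If the extraordinary inverse images of $\E$ to local liftings of $X'$ are coherent, then $\E$ is coherent.
\end{lemm}

\begin{proof}
Embed $X'$ as in \ref{recall}(e). Tensor the splitting given there with $\E$. By the projection formula, $\E$ is a direct summand of $g_+\RG_{X'}g^!\E$. Locally $\RG_{X'}g^!\E\simeq u_+(gu)^!\E$, where $u$ lifts the embedding of $X'$. This is coherent, and $g$ is proper.
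\end{proof}

\begin{prop}\label{propA}
Let $\E\in\LDqc(\PP)$ and let $X\subset P$ be closed. Suppose that $f^!\E$ is coherent for every $f\colon\PP'\to\PP$ with $f(P')\subset X$. Then $\RG_X\E$ is coherent and overcoherent.
\end{prop}

\begin{proof}
We show that $\RG_Zf^!\E$ is coherent for every $f\colon\PP'\to\PP$ and every closed $Z\subset f^{-1}(X)$. We may assume that $P'$ is affine and connected. If $Z=P'$, this is the hypothesis. Otherwise de Jong's theorem \cite[4.1]{dJ} and \ref{descent} reduce us to the case where $Z$ is a strict normal crossings divisor.

Let $Z_i$ be its components. By Mayer--Vietoris, $\RG_Zf^!\E$ lies in the triangulated category generated by the $\RG_{Z_I}f^!\E$, where $I\neq\emptyset$ and $Z_I=\bigcap_{i\in I}Z_i$. Locally the smooth scheme $Z_I$ lifts to a closed immersion $u$, and $\RG_{Z_I}f^!\E\simeq u_+(fu)^!\E$. This is coherent because $fu$ has image in $X$.

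Finally, for a divisor $T'$ of $P'$, the complex $(\hdag T')f^!\RG_X\E$ is the cone of $\RG_{T'\cap f^{-1}(X)}f^!\E\to\RG_{f^{-1}(X)}f^!\E$. So it is coherent.
\end{proof}

\begin{theo}\label{thmA}
Let $\PP$ be a smooth formal $\V$-scheme, $X$ a closed subscheme of $P$, and $\E\in\Dc(\D^\dag_{\PP,\Q})$. If $\E$ is overcoherent on $X$, then $\RG_X\E$ is overcoherent. If $\E$ has support in $X$, then $\E$ is overcoherent if and only if it is overcoherent on $X$.
\end{theo}

\begin{proof}
The first assertion follows from \ref{reflect} and \ref{propA}. The second follows from the first, from \ref{recall}(c), and from the stability of overcoherence under $f^!$ \cite[3.1.7]{C1}.
\end{proof}

For isocrystals we shall also need descent along inseparable alterations.

\begin{lemm}\label{descent2}
Let $T$ be a divisor of $P$ and $M$ an isocrystal on $P\setminus T$ overconvergent along $T$. Let $W\to P$ be proper and surjective. Suppose that $\sp_*h^*M$ is $\D^\dag_{\X,\Q}$-coherent for every $\X$ and every $h\colon X\to P$ that factors through $W$ and for which $h^{-1}(T)$ is a strict normal crossings divisor. Then $\sp_*M$ is $\D^\dag_{\PP,\Q}$-coherent.
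\end{lemm}

\begin{proof}
We may assume that $P$ is affine and integral, and that $W$ is integral and generically finite over $P$. Choose a power $q$ of $p$ such that the compositum $k(P)\,k(W)^q$ is separable over $k(P)$. This compositum is the function field of a reduced component of $P\times_{P^{(q)}}W^{(q)}$, where $(q)$ denotes the Frobenius twist. Apply de Jong's theorem to that component. We get a projective, generically \'etale alteration $X'\to P$, with $X'$ smooth and the inverse image of $T$ a strict normal crossings divisor, together with a $P^{(q)}$-morphism $X'\to W^{(q)}$.

Twisting back, the composite of the relative Frobenius $X'^{(1/q)}\to X'$ with $X'\to P$ factors through $W$. So the inverse image of $M$ is coherent on local liftings of $X'^{(1/q)}$. Frobenius pullback is an equivalence on $\D^\dag_\Q$-modules that preserves and reflects coherence \cite[4.2.4]{B2}. Hence the inverse image of $M$ is coherent on local liftings of $X'$. We conclude by \ref{recall}(a) and \ref{descent}.
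\end{proof}

\subsection{Case of complexes with finite fibers}

Fix a large extension $\V'$, with residue field $k'$. A coherent complex $\E$ has \emph{finite fibers over $\V'$} if $i_x^!\E$ has finite-dimensional cohomology for every closed point $x$ of $P_{k'}$. Since $k'$ is uncountable, countably many dense open subsets of a nonempty $k'$-variety always have a closed point in common.

\begin{lemm}\label{generic}
Let $\fS$ be affine and connected, and let $\G\in\LDc(\fS)$ have finite fibers over $\V'$. Then $\G(\hdag H)$ is lisse outside $H$ for some divisor $H$ of $S$.
\end{lemm}

\begin{proof}
By \ref{recall}(d), it suffices to show that the cohomology sheaves are $\O_{\fS,\Q}$-coherent on a dense open set. It is enough to treat the top one, $\NN$: the truncation below it then has finite fibers on that open set, and we use induction. By right exactness, the spaces $i_x^*\NN_{\V'}$ are finite-dimensional.

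Write $\NN=\varinjlim\NN_m$, where $\NN_m$ is the coherent $\widehat\D^{(m)}_{\fS,\Q}$-module defined by a fixed presentation of $\NN$. Choose a $p$-torsion free coherent model of $\NN_m$. Its reduction modulo $\pi$ is $\O$-free on a dense affine open set $U_m$, by generic freeness applied to the graded module of a good filtration. So $\NN_m(\U_m)$ has an orthonormal basis over $\O(\U_m)_\Q$, of cardinality $r_m\leq\infty$. Take the $U_m$ decreasing, and choose a closed point $x$ of $S_{k'}$ above all of them.

The space $W_m=i_x^*(\NN_m)_{\V'}$ is a Banach space with an orthonormal basis of cardinality $r_m$. The transition maps have dense image, and $\varinjlim W_m$ is finite-dimensional. So the union of the closed subspaces $\ker(W_m\to W_{m'})$ has finite codimension in $W_m$. By Baire's theorem one of them has finite codimension, and then $r_{m'}<\infty$. From there on the $r_m$ are nonincreasing. Hence they are finite and constant for $m\geq m_1$, say.

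Let $m\geq m_1$. On $\U_m$, the map $\NN_{m_1}\to\NN_m$ is a map with dense image between free modules of the same finite rank. It is therefore an isomorphism. The supremum norms on $\U_{m_1}$ and $\U_m$ agree, so the operators of level $m$ are uniformly bounded on $\NN_{m_1}(\U_{m_1})$. Thus $\NN_{m_1}|\U_{m_1}$ is a $\widehat\D^{(m)}_\Q$-module, and by continuity its map to $\NN_m|\U_{m_1}$ is $\widehat\D^{(m)}_\Q$-linear. The map is surjective because its image generates, and injective because it is so on $\U_m$. Hence $\NN=\NN_{m_1}$ on $\U_{m_1}$.
\end{proof}

\begin{prop}\label{lisse}
Let $\E\in\LDc(\PP)$ have support in $X\neq\emptyset$ and finite fibers over $\V'$. There is a closed subset $Z\subset X$ with $\dim Z<\dim X$ and the following property. For every $\X_1$ over an extension of $\V$, every $k$-morphism $f\colon X_1\to X$ and every divisor $T_1\supset f^{-1}(Z)$, the complex $(\hdag T_1)f^!\E$ is lisse outside $T_1$.
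\end{prop}

\begin{proof}
We may assume that $\PP$ is affine: in general, take the union of the closures of the sets found on a finite affine cover. Choose a finite morphism $X\to S=\mathbb A^n_k$ with $n=\dim X$, and lift it to $\PP\to\fS=\widehat{\mathbb A}^n$. Together with an affine embedding, this gives an immersion of $\PP$ in $\widehat{\mathbb P}^N\times\fS$ under which $X$ remains closed. Take the direct image of $\E$ and extend it by zero. We are reduced to $\PP=\widehat{\mathbb P}^N\times\fS$, with $X$ finite over $S$. Let $g\colon\PP\to\fS$ be the projection.

The complex $\G=g_+\E$ is coherent. Let $x$ be a closed point of $S_{k'}$. Then $\RG_x\G_{\V'}$ is the direct sum of the $g_+i_{y+}i_y^!\E$ over the finitely many points $y\in X_{k'}$ above $x$. So $\G$ has finite fibers over $\V'$. Let $H$ be given by \ref{generic}.

Write $X\times_SX=\Delta\cup X^\circ$, where $\Delta$ is the diagonal and $X^\circ$ is the closure of its complement. The generic fiber of $X\times_SX\to S$ is discrete. After enlarging $H$, we may therefore assume that $\Delta\cap X^\circ$ lies above $H$. Let $p_1,p_2$ be the projections of $\PP\times_\fS\PP$, and denote the inverse images of $H$ again by $H$. Base change and Mayer--Vietoris give
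\[
\RG_Xg^!\G(\hdag H)\simeq p_{2+}\RG_{X\times_SX}p_1^!\E(\hdag H)
\simeq p_{2+}\RG_{\Delta}p_1^!\E(\hdag H)\oplus p_{2+}\RG_{X^\circ}p_1^!\E(\hdag H).
\]
In the first summand, $\Delta$ may be replaced by the diagonal of $P$, because $\E$ has support in $X$. By \ref{recall}(c), that summand is $\E(\hdag H)$. Put $Z=X\cap g^{-1}(H)$. Then $(\hdag T_1)f^!\E$ is a direct summand of $(\hdag T_1)(gf)^!(\G(\hdag H))$, which is lisse outside $T_1$.
\end{proof}

\section{Coherence of regular isocrystals}

\subsection{Charts and spectral projectors}

\begin{vide}
A \emph{chart} is a connected affine formal scheme $\X$ with \'etale coordinates $t_1,\dots,t_d$ and an integer $\nu\leq d$, such that $\fD_i=V(t_i)$ is nonempty and connected for $i\leq\nu$. Put $D=D_1\cup\dots\cup D_\nu$ and $A=\O(\X)_\Q$. A smooth variety with a strict normal crossings divisor is covered by special fibers of charts.

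For $a\in\Q_{\geq0}^\nu$, let $X_a\subset\X_K$ be the affinoid defined by $|t_i|\geq p^{-a_i}$ for $i\leq\nu$. Write $A_a$ for its ring and $|\cdot|_a$ for the supremum norm. A number $s$ also denotes the vector $(s,\dots,s)$, and $1_i$ is the $i$-th basis vector.

The coordinates identify the tube $\{|t_i|<1\}$ with the product of $\fD_{i,K}$ and an open unit disc. For real $r>0$, let $\xi_{i,r}$ be the Gauss point of radius $p^{-r}$ above the Gauss point of $\fD_{i,K}$. Its norm is written $|\cdot|_{i,r}$.
\end{vide}

\begin{lemm}\label{convex}
Let $w>0$ and $f\in A_w$. The function $a\mapsto\log|f|_a$ is convex for $0\leq a\leq w$. For $0<r\leq w$,
\[
|f|_{r1_i}=\sup_{0<s\leq r}|f|_{i,s}=\max(|f|_0,|f|_{i,r}).
\]
\end{lemm}

\begin{proof}
Stratify $X$ by the set $I$ of indices $i\leq\nu$ for which $t_i$ vanishes. The part of $X_a$ above a stratum is the product of an affinoid with $\{p^{-a_i}\leq|t_i|<1,\ i\in I\}$. Expand $f$ there as a Laurent series $\sum f_{I,\beta}t^\beta$. If all $a_i$ are positive, $\log_p|f|_a$ is the supremum of the affine functions
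\[
\log_p|f_{I,\beta}|-\sum_{i\in I}\beta_i\tau_ia_i,\qquad\tau\in(0,1]^I.
\]
So it is convex. Convexity extends to the boundary because $|f|_a$ is continuous under decreasing limits in $a$, by compactness.

The same description gives $|f|_{r1_i}=\max(|f|_0,\sup_{0<s\leq r}|f|_{i,s})$. The function $\log|f|_{i,s}$ is convex in $s$, so it remains to see that $|f|_{i,s}\to|f|_0$ as $s\to0$. By density we may take $f\in\O(\X)[1/t_1\cdots t_\nu]$ with nonzero reduction. The claim then holds because this reduction has a nonzero expansion along $D_i$.
\end{proof}

\begin{vide}
Let $M$ be an isocrystal of rank $n$ on $X\setminus D$, overconvergent along $D$. For small $w>0$ it is given by a finite projective $A_w$-module $M_w$ with commuting derivations $\nabla_1,\dots,\nabla_d$. Write $M_a$ for its sections on $X_a$. Then $M^\dag=\varinjlim_{s\to0}M_s$ is $\Gamma(\X,\sp_*M)$. Put $\nabla^{[\alpha]}=\nabla^\alpha/\alpha!$. Overconvergence means that, for each $\eta<1$, the operator norm of $\nabla^{[\alpha]}$ on $M_s$ is $O(\eta^{-|\alpha|})$ for all small $s$.

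Present $M_w$ as a direct summand of a finite free module, and let $e_1,\dots,e_l$ be the resulting generators. The norm of a section is the maximum of the norms of its coordinates. So \ref{convex} applies to sections.

We call $M$ \emph{regular} if it satisfies the Robba condition along each $D_i$. This means that, for all small $r>0$, the generic radius of convergence of $\nabla_i$ at $\xi_{i,r}$ is $p^{-r}$. Put $\nabla_j^{(\ell)}=t_j^\ell\nabla_j^\ell/\ell!$ for $j\leq\nu$, and $\nabla_j^{(\ell)}=\nabla_j^\ell/\ell!$ for $j>\nu$.
\end{vide}

\begin{prop}\label{regular}
Suppose that $M$ is regular.
\begin{enumerate}
\item After decreasing $w$, the operator norm of $\nabla_j^{(\ell)}$ is at most $C(\ell+1)^n$ on the sections over $X_a$ and over $X_a\cap\{|t_i|\leq p^{-c}\}$, for all $a\leq w$. The same holds above affine open subsets of $\X$.
\item Let $(\X',D')$ be a chart over an extension of $\V$, and $h\colon X'\to X$ a $k$-morphism with $h^{-1}(D)\subset D'$. Then $h^*M$ is regular.
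\end{enumerate}
\end{prop}

\begin{proof}
We first show that, for $j\neq i$ and small $r$, the generic radius $p^{-\phi(r)}$ of $\nabla_j$ at $\xi_{i,r}$ is $1$. We have
\[
\phi(r)=\max\Bigl(0,\ \limsup_\ell\frac1\ell\log_p\max_e|\nabla_j^{[\ell]}e|_{i,r}\Bigr),
\]
where $e$ runs over the generators. So $\phi$ is convex, hence continuous. By overconvergence it tends to $0$ with $r$.

Let $r$ be small and irrational, with $\phi(r)>0$. The completed residue field $L$ of $\xi_{i,r}$ is a completion of $F(t_i)$, where $F$ is the discretely valued field of the Gauss point of $\fD_{i,K}$. We use the two theorems of Christol and Dwork, in the form of \cite[\S\S1.3--1.4]{KX}. A module of radius $R>p^{-1/(p-1)}$ has a Frobenius antecedent, over a subfield, of radius $R^p$. A radius $R<p^{-1/(p-1)}$ is read off the Newton polygon of a cyclic vector. Together they give an integer $q\geq1$, depending only on $p$, $n$ and $\phi(r)$, such that
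\[
q\phi(r)\in\Q+\log_p|L^\times|=\Q+\Z r .
\]
Adjoin the $p^m$-th roots of unity $\zeta$ to $K$. By the Robba condition, the Taylor series of the substitutions $t_i\mapsto\zeta t_i$ converge on $M\otimes L$. They commute with $\nabla_j$. So $(M\otimes L,\nabla_j)$ descends to the completion of $F(t_i^{p^m})$, with the same radius. Hence $q\phi(r)\in\Q+p^m\Z r$ for every $m$, which forces $\phi(r)\in\Q$. Near $0$, the continuous function $\phi$ thus takes only countably many values. It is therefore constant, and equal to $0$.

All the generic radii are now maximal at the points $\xi_{i,w}$, for small $w$, and at the Gauss point of $\X_K$. At each of these finitely many points, the Dwork--Robba bound \cite[IV.3.1]{DGS} gives $|\nabla_j^{(\ell)}e|\leq C(\ell+1)^{n}$. By \ref{convex} this bound holds for $|\cdot|_{w1_i}$, and then for $|\cdot|_{w/\nu}$. On functions over the domains in (1), the operators $\nabla_j^{(\ell)}$ have norm at most $1$. The Leibniz rule gives (1).

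Let $z$ be a point of $X_w$ with values in a complete extension of $K$. By (1), $M$ has a basis of horizontal sections on the polydisc around $z$ given by
\[
|t_j/t_j(z)-1|<1\quad(j\leq\nu),\qquad|t_j-t_j(z)|<1\quad(j>\nu).
\]
In (2), lift $h$. Modulo a uniformizer, each $h^*t_j$ with $j\leq\nu$ is a unit times a monomial in the equations of $D'$. So, for small $r$, $h$ maps the generic disc of radius $p^{-r}$ at $\xi'_{i,r}$ into one of these polydiscs. This proves (2).
\end{proof}

By (2), regularity along a strict normal crossings divisor does not depend on the charts. In the rest of this section, $M$ is regular and $w$ is as in (1).

\begin{vide}\label{projectors}
Fix $i\leq\nu$ and put $\theta=t_i\nabla_i$, so that $\nabla_i^{(\ell)}=\binom\theta\ell$. Consider the Banach algebra of functions on $\Z_p$ that are analytic on each coset of $p^m\Z_p$. By Amice's theorem \cite{Am}, the polynomials $\lfloor\ell/p^m\rfloor!\binom x\ell$ form an orthonormal basis of it. Moreover
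\[
\sup_\ell\,(\ell+1)^n\bigl|\lfloor\ell/p^m\rfloor!\bigr|\leq Cp^{nm}.
\]
So $x\mapsto\theta$ extends to an action of this algebra on each space in \ref{regular}(1), with norm at most $Cp^{nm}$.

Let $\Pi_m=\Pi_{i,m}$ be the operator given by the characteristic function of $p^m\Z_p$. Let $Q_m$ be the operator given by the function equal to $0$ on $p^m\Z_p$ and to $1/x$ elsewhere. For all $m,L\geq0$,
\begin{equation}\label{bounds}
\theta Q_m=Q_m\theta=1-\Pi_m,\qquad\|Q_m\|\leq Cp^{(n+1)m},\qquad\|\theta^L\Pi_m\|\leq Cp^{(n-L)m}.
\end{equation}
These operators commute with restriction and with multiplication by functions killed by $\partial/\partial t_i$.
\end{vide}

\subsection{A coherence criterion}

\begin{defi}
We say that $M$, with its chosen generators, satisfies $(*)$ if there is a rational number $b\in(0,w]$ with the following property. For every $\delta>0$ there is $C_\delta$ such that
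\begin{equation}\label{star}
|\Pi_{i,m}(t_i^{-N}e_j)|_b\leq C_\delta\,p^{(n+\delta)m}\qquad\text{for all }i\leq\nu,\ j\leq l,\ N\geq0,\ m\geq\delta N.
\end{equation}
\end{defi}

The bound that always holds is $Cp^{nm+bN}$. Condition $(*)$ says that the projector removes the growth due to the pole.

\begin{lemm}\label{polar}
Assume $(*)$. Fix positive radii $s_2,\dots,s_\nu\leq b$ and $c>0$. For $c<r\leq b$, let $W_r$ be the space of sections of $M$ on $X_{(r,s_2,\dots,s_\nu)}\cap\{|t_1|\leq p^{-c}\}$, with norm $\|\cdot\|_r$. Put $\theta=t_1\nabla_1$, and let $c<r'-\epsilon<r'<r\leq b$.
\begin{enumerate}
\item Every $x\in W_{r'}$ can be written $x=\theta y+z$ with $y\in W_{r'-\epsilon}$, $z\in W_r$ and $\|y\|_{r'-\epsilon},\|z\|_r\leq C\|x\|_{r'}$.
\item If $x\in W_{r'}$ and $\theta x\in W_r$, then $x\in W_{r-\epsilon}$ and $\|x\|_{r-\epsilon}\leq C\max(\|x\|_{r'},\|\theta x\|_r)$.
\end{enumerate}
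\end{lemm}

\begin{proof}
Each domain is the product of a fixed affinoid with an annulus in $t=t_1$. Suppose $\|x\|_{r'}\leq1$. Expanding the coordinates of $x$ gives
\[
x=x^++\sum_j\sum_{N>0}x_{j,N}\,t^{-N}e_j,\qquad\|x^+\|_r\leq C,\qquad|x_{j,N}|\leq p^{-r'N},
\]
where the $x_{j,N}$ are functions on the fixed affinoid.

(1) Choose $0<\delta\leq1$ with $(n+1)\delta<\epsilon$, and let $m(N)=\lceil\delta N\rceil$. Put
\[
y=\sum x_{j,N}\,Q_{m(N)}(t^{-N}e_j),\qquad z=x^++\sum x_{j,N}\,\Pi_{m(N)}(t^{-N}e_j).
\]
By \eqref{bounds}, the terms of the first series are $O(p^{((n+1)\delta-\epsilon)N})$ in $W_{r'-\epsilon}$. By \eqref{star}, those of the second are $O(p^{((n+1)\delta-r')N})$ in $W_r$. So both converge with the required bounds, and $x=\theta y+z$.

(2) Suppose also that $\|\theta x\|_r\leq1$. Fix an integer $h\geq1$. Let $x^{[m]}$ be obtained from $x$ by dropping the terms with $N>hm$, and put
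\[
x_m=Q_m\theta x+\Pi_mx^{[m]}\in W_r .
\]
By \eqref{bounds}, and \eqref{star} with $\delta=1/h$, we have $\|x_m\|_r\leq Cp^{(n+1)m}$. Since $x-x_m=\Pi_m(x-x^{[m]})$, we also have $\|x-x_m\|_{r'-\epsilon}\leq Cp^{(n-\epsilon h)m}$. Put $\tau=\epsilon/(r-r'+\epsilon)$. Logarithmic convexity of the norms gives
\[
\|x_{m+1}-x_m\|_{r-\epsilon}\leq Cp^{(n+1-\tau\epsilon h)m}.
\]
If $\tau\epsilon h>n+1$, the sequence $x_m$ converges in $W_{r-\epsilon}$. Its limit is $x$ and has norm at most $C$.
\end{proof}

\begin{theo}\label{criterion}
If $M$ is regular and satisfies $(*)$, then $\sp_*M$ is a coherent $\D^\dag_{\X,\Q}$-module.
\end{theo}

\begin{proof}
We compute $M^\dag$ from a completed Spencer complex, and show that this complex does not depend on the radius. Since shrinking the radius is a compact operator, finite presentation will follow.

Put $R_m=\Gamma(\X,\widehat\D^{(m)}_{\X,\Q})$ and $R=\varinjlim R_m$. For a Banach space $W$, let $S(W)$ be the space of series $\sum_{\alpha\in\N^d}\partial^{[\alpha]}\otimes x_\alpha$ with $x_\alpha\in W$ and $|x_\alpha|=O(\eta^{|\alpha|})$ for some $\eta<1$. By the open mapping theorem, $S$ preserves exact sequences of Banach spaces. If $W$ is a Banach $A$-module, then $S(W)=\varinjlim R_m\widehat\otimes_AW$ is a left $R$-module.

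On $S(M_s)$ we have the commuting $R$-linear operators
\[
\Delta_i(P\otimes x)=P\partial_i\otimes x-P\otimes\nabla_ix .
\]
If we write $\partial^{[\alpha]}$ as $\xi^\alpha/\alpha!$, with variables $\xi_i$ that commute with everything, then $\Delta_i=\xi_i-\nabla_i$. For $a$ with $0\leq a_i<b$, put $S_{a+}=\varinjlim S(M_s)$, the limit being over $s$ with $s_i>a_i$ for all $i$. Let $\mathcal K_a$ be the Koszul complex of the $\Delta_i$ on $S_{a+}$, in degrees $-d,\dots,0$.

\medskip
$1^\circ)$ \emph{The map $\mu\colon\sum\partial^{[\alpha]}\otimes x_\alpha\mapsto\sum\nabla^{[\alpha]}x_\alpha$ induces $H^0(\mathcal K_0)\simeq M^\dag$.}
The map is defined by overconvergence. It is surjective and kills the images of the $\Delta_i$. In one variable,
\[
\frac{\xi^\ell}{\ell!}-\frac{\nabla^\ell}{\ell!}=(\xi-\nabla)\sum_{u+v=\ell-1}\frac{u!\,v!}{\ell!}\,\frac{\xi^u}{u!}\,\frac{\nabla^v}{v!},\qquad\Bigl|\frac{u!\,v!}{\ell!}\Bigr|\leq\ell^2 .
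\]
Applying this to each variable in turn shows that $x-1\otimes\mu(x)\in\sum\Delta_iS_{0+}$ for all $x\in S_{0+}$. The series involved converge once the radius is small enough, again by overconvergence.

\medskip
$2^\circ)$ \emph{For $a'\leq a$, the map $\mathcal K_a\to\mathcal K_{a'}$ is a quasi-isomorphism.}
We may assume that $a$ and $a'$ differ only in the first entry. By passing to a direct limit, we may also assume $a'_1>0$. Choose $0<c<a'_1$. Let $s=(r,s_2,\dots,s_\nu)$ and $s'=(r',s_2,\dots,s_\nu)$, with $a'_1<r'<a_1<r$. In the notation of \ref{polar}, Tate's acyclicity theorem gives an exact sequence
\[
0\to M_s\to M_{s'}\oplus W_r\to W_{r'}\to0 .
\]
Hence $S_{a+}\to S_{a'+}$ is injective, with cokernel $\varinjlim S(W_{r'})/S(W_r)$.

By \ref{polar}, applied to each coefficient, $\theta$ is bijective on this cokernel. So is $\nabla_1=t_1^{-1}\theta$. Since $|t_1|\leq p^{-c}<1$, multiplication by $\exp(t_1\xi_1)$ is an automorphism of each $S(W_r)$, and
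\[
\Delta_1\circ\exp(t_1\xi_1)=-\exp(t_1\xi_1)\circ\nabla_1 .
\]
So $\Delta_1$ is bijective on the cokernel, whose Koszul complex is therefore acyclic.

From now on radii are numbers. Put $H_s=S(M_s)/\sum\Delta_iS(M_s)$. Steps $1^\circ$ and $2^\circ$ give $\varinjlim_{s>a}H_s\simeq M^\dag$ for every $a<b$. Therefore, for $0<s'<s<b$,
\begin{equation}\label{stable}
\mu\colon H_s\to M^\dag\text{ is surjective, and its kernel maps to zero in }H_{s'}.
\end{equation}
The estimates we used restrict to every affine open $\U\subset\X$, so \eqref{stable} also holds over $\U$.

\medskip
$3^\circ)$ \emph{Presentations of $H_s$.}
Decrease $b$ so that $b=1/q$ with $q\in\N$. Let $B_s$ be the algebra of power series over $A$ in $z_1,\dots,z_\nu$ that converge for $|z_i|\leq p^{qs-1}$. Then $A_s=B_s/(t_i^qz_i-p)_{i\leq\nu}$. A finite presentation of $M_b$ over $B_b$ gives presentations $B_s^{l'}\to B_s^l\to M_s\to0$ for all $s\leq b$.

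With the convention that the last term is absent for $i>\nu$, we have
\[
\nabla_i(z^\beta e_j)=z^\beta(\nabla_ie_j-q\beta_it_i^{-1}e_j).
\]
Fix lifts to $B_b^l$ of the sections $\nabla_ie_j$ and $t_i^{-1}e_j$. They give lifts of the elements $\Delta_i(1\otimes z^\beta e_j)$. We obtain presentations, compatible as $s$ varies,
\[
F^1_s\xrightarrow{\ \rho\ }F^0_s\to H_s\to0,\qquad F^0_s=S(B_s^l),\quad F^1_s=S(B_s^{l'+dl}).
\]
Rescale the monomials to have norm between $|\pi|$ and $1$. They then form topological bases of the $F^i_s$, and $\rho$ has a bounded matrix over $R_0$. For $s'<s$, the maps $F^i_s\to F^i_{s'}$ are diagonal, with entries tending to zero. The same matrices give the corresponding objects over $\U$.

\medskip
$4^\circ)$ \emph{Finite presentation.}
Take $0<r_1<r_2<r_3<r_4<b$. Apply \ref{lift} to the Banach space over $K$ spanned by the basis of $F^0_{r_1}$, and extend $R$-linearly. By the surjectivity in \eqref{stable}, we get a bounded map $\sigma^0\colon F^0_{r_1}\to F^0_{r_4}$ with $\mu\sigma^0=\mu$. By the other half of \eqref{stable}, the image of $\sigma^0\rho$ in $F^0_{r_3}$ lies in $\rho(F^1_{r_3})$. A second use of \ref{lift} gives a morphism of two-term complexes $\sigma\colon F_{r_1}\to F_{r_3}$ compatible with $\mu$. Let $\varphi$ be the composite
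\[
F_{r_2}\to F_{r_1}\xrightarrow{\ \sigma\ }F_{r_3}\to F_{r_2}.
\]
These maps are given by bounded matrices over some $R_m$, so they extend to every $\U$. On $H_{r_2}(\U)$ we have $\mu\varphi=\mu$, and $\varphi$ kills $\ker\mu$ by \eqref{stable}. Hence $\ker\mu$ is the image of $1-\varphi$. Computing cokernels over $\U$, we get
\begin{equation}\label{coker}
\Gamma(\U,\sp_*M)\simeq\operatorname{coker}\bigl(\operatorname{coker}(1-\varphi^1)\to\operatorname{coker}(1-\varphi^0)\bigr).
\end{equation}

The images of the basis vectors under $\varphi^i$ tend to zero at level $m$. So $\varphi^i=\psi+uv$, where $v$ is the projection onto finitely many coordinates and $\|\psi\|<1$. Then $1-\psi$ is invertible, and $\operatorname{coker}(1-\varphi^i)$ is isomorphic to the cokernel of the finite matrix $1-v(1-\psi)^{-1}u$. This description holds over every $\U$, compatibly with restriction. By \eqref{coker}, $\sp_*M$ is a finitely presented $\D^\dag_{\X,\Q}$-module, hence coherent \cite[3.6]{B1}.
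\end{proof}

\subsection{Restriction to curves}

\begin{prop}\label{curve}
Suppose that $d=\nu=1$, that $M$ is regular, and that $\sp_*M$ is $\D^\dag_{\X,\Q}$-coherent. Then $M$ satisfies $(*)$, for any choice of generators.
\end{prop}

\begin{proof}
By \cite[3.6.5]{B1}, $M^\dag$ is generated over $R=\Gamma(\X,\D^\dag_{\X,\Q})$ by finitely many sections. They lie in $M_b$ for some $b\leq w$. Since $R=A+\partial R$, we have $M^\dag=M_b+\nabla M^\dag$. Multiplying by $t$ and iterating gives
\[
M^\dag=M_b+\theta^LM^\dag\qquad\text{for every }L\geq1 .
\]
Given $\delta>0$, choose $L\geq b/\delta$ and $0<\epsilon\leq\min(b,\delta^2)$. Apply \ref{lift} to $M_\epsilon\to M^\dag$. For each generator $e$ and each $N\geq0$, we obtain
\[
t^{-N}e=z+\theta^Ly,\qquad|z|_b\leq Cp^{\epsilon N},\qquad|y|_0\leq Cp^{\epsilon N}.
\]
Let $m\geq\delta N$, and put $x=\Pi_m(t^{-N}e-z)=\theta^L\Pi_my$. By \eqref{bounds}, the two expressions give
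\[
|x|_b\leq Cp^{nm+bN},\qquad|x|_0\leq Cp^{(n-L)m+\epsilon N}.
\]
Since $Lm\geq bN$, Lemma \ref{convex} yields $|x|_{b/2}\leq Cp^{nm+\epsilon N}$. The same bound holds for $\Pi_mz$, and $\epsilon N\leq\delta m$. This proves \eqref{star} with the radius $b/2$, which does not depend on $\delta$.
\end{proof}

\begin{defi}
Let $Y$ be a smooth $k$-variety, $T$ a divisor, and $M$ an isocrystal on $Y\setminus T$ overconvergent along $T$. Let $\V'$ be an extension of $\V$. We say that $M$ is \emph{coherent on curves over $\V'$} if $\sp_*h^*M$ is $\D^\dag_{\fC,\Q}$-coherent for every smooth formal curve $\fC$ over $\V'$ and every $k$-morphism $h\colon C\to Y$ with $h^{-1}(T)$ finite.
\end{defi}

Curves over a finite unramified extension of $\V'$ count as curves over $\V'$.

\begin{prop}\label{spread}
Let $M$ be a regular isocrystal on a chart. If $M$ is coherent on curves over a large extension $\V'$, then it satisfies $(*)$.
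\end{prop}

\begin{proof}
Fix $i$, and let $\fD_i^\circ$ be the complement in $\fD_i$ of the other components of $D$. Expand the coordinates of all the sections $\Pi_{i,m}(t_i^{-N}e_j)$ as Laurent series in $t_i$. This gives countably many functions on $\fD^\circ_{i,K}$. Since $\V'$ is large, they all attain their supremum norms at one point $y$ of $\fD_i^\circ$ with values in a finite unramified extension of $\V'$.

Let $\fC$ be the curve through $y$ on which the coordinates other than $t_i$ are constant. Shrink it to a chart that meets $D$ only at $y$. Restriction to $\fC$ commutes with $\Pi_{i,m}$, and it preserves the norms $|\cdot|_{i,s}$ of the sections above. By \ref{curve} on $\fC$, and the formula in \ref{convex}, the bound \eqref{star} for this $i$ holds in the norm $|\cdot|_{b1_i}$, for some $b>0$ independent of $\delta$.

Let $a$ have $i$-th entry $0$ and all other entries $w$. The bound also holds in $|\cdot|_a$, by \eqref{bounds}, because $|t_i|=1$ on $X_a$. By \ref{convex} it holds at the midpoint of $b1_i$ and $a$, and hence in $|\cdot|_{b/2}$. Take the smallest of the radii found for the various $i$.
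\end{proof}

\begin{theo}\label{tame}
Let $Y$ be a smooth $k$-variety and $T$ a strict normal crossings divisor. Let $M$ be an isocrystal on $Y\setminus T$, overconvergent and regular along $T$, and coherent on curves over one large extension. Let $\X$ be a formal scheme over any extension $\V_1$, and $h\colon X\to Y$ a $k$-morphism such that $h^{-1}(T)$ is a strict normal crossings divisor. Then $\sp_*h^*M$ is $\D^\dag_{\X,\Q}$-coherent.
\end{theo}

\begin{proof}
All the inverse images below are regular by \ref{regular}(2). We may assume that $\X$ is a chart with $D=h^{-1}(T)$. If $\V_1=\V$, then $h^*M$ satisfies $(*)$ by \ref{spread}, and \ref{criterion} applies.

Next let $\V_1$ be arbitrary, with residue field $k_1$, and suppose that $X$ is a curve and $D$ is a rational point. The data $(X,t,h)$ descend to a finitely generated $k$-subalgebra of $k_1$. After localizing, its spectrum $S$ is smooth with \'etale coordinates. We obtain a connected affine scheme $X'$, \'etale over $\mathbb A^1_S$, and $h'\colon X'\to Y$ with $h'^{-1}(T)=\{t=0\}\simeq S$.

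Lift $S$ to $\fS$ over $\V$, and lift $X'$ to $\X'$ \'etale over $\widehat{\mathbb A}^1_\fS$. Then $\X'$ is a chart over $\V$, so $h'^*M$ satisfies $(*)$. The given $k_1$-point of $S$ lifts to a $\V_1$-point of $\fS$. The fiber of $\X'$ there is $\X$, by uniqueness of \'etale liftings. Condition $(*)$ restricts to this fiber, so $\sp_*h^*M$ is coherent by \ref{criterion}.

In general, choose a large extension of $\V_1$. The curves used in the proof of \ref{spread} are of the kind just treated. So $h^*M$ satisfies $(*)$, and \ref{criterion} applies.
\end{proof}

\section{On the equivalence between overcoherence and coherence on curves}

\subsection{Case of overconvergent isocrystals}

We use the following theorem of Kedlaya. It does not require a Frobenius structure.

\begin{theo}[{\cite[Theorem 3.1.3]{K2}}]\label{kedlaya}
Let $U$ be a smooth connected $k$-variety and $M$ an overconvergent isocrystal on $U$. There are a smooth proper $k$-variety $Y$, a strict normal crossings divisor $D\subset Y$ and an alteration $g\colon Y\setminus D\to U$ such that $g^*M$ is regular along every component of $D$.
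\end{theo}

We do not need $g$ to be generically \'etale.

\begin{prop}\label{isoc}
Let $X$ be a smooth proper $k$-variety, $T$ a divisor, and $M$ an overconvergent isocrystal on $X\setminus T$. Suppose that $M$ is coherent on curves over one large extension. Let $\X_1$ be a formal scheme over any extension of $\V$, and $h\colon X_1\to X$ a $k$-morphism such that $h^{-1}(T)$ is a divisor. Then $\sp_*h^*M$ is $\D^\dag_{\X_1,\Q}$-coherent.
\end{prop}

\begin{proof}
We may assume that $X$ is connected. Take $(Y,D,g)$ as in \ref{kedlaya}, and let $W\subset Y\times X$ be the closure of the graph of $g$. Then $W\to X$ is proper and surjective. Since $g$ is proper, $D$ and $T$ have the same inverse image in $W$.

A morphism from a smooth curve to $Y$, under which $D$ has finite inverse image, lifts to $W$ because $X$ is proper. So $g^*M$ is coherent on curves over the given large extension. By \ref{tame}, the isocrystal $h^*M$ and the morphism $X_1\times_XW\to X_1$ satisfy the hypothesis of \ref{descent2}.
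\end{proof}

\subsection{General case}

\begin{theo}\label{thmB}
Let $\PP$ be a smooth formal $\V$-scheme, $X$ a closed subscheme of $P$ that is proper over $k$, and $\E\in\Dc(\D^\dag_{\PP,\Q})$ a complex with support in $X$. Let $\V'$ be an extension of $\V$ with uncountable residue field $k'$. The following are equivalent.
\begin{enumerate}
\item For every morphism $f\colon\fC\to\PP_{\V'}$ of smooth formal $\V'$-schemes with $\dim C\leq1$ and $f(C)\subset X_{k'}$, one has $f^!(\E_{\V'})\in\Dc(\D^\dag_{\fC,\Q})$.
\item The complex $\E_{\V'}$ is overcoherent.
\item The complex $\E$ is overcoherent, and so is $\E_{\V_1}$ for every extension $\V_1$ of $\V$.
\end{enumerate}
\end{theo}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by \cite[3.1.7]{C1}. Assume (1). We prove (3) by noetherian induction on $X$. We may assume that $P$ is connected and $X\neq\emptyset$.

\medskip
$1^\circ)$ \emph{Passage to isocrystals.}
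By (1), $\E$ has finite fibers over $\V'$. Let $Z$ be given by \ref{lisse}. Choose an affine open $U\subset P$ such that $U\cap X$ is nonempty, irreducible and disjoint from $Z$. Since $P$ is smooth and separated, $T=P\setminus U$ is a divisor.

By de Jong's theorem, the closure of $U\cap X$ has an alteration $X'$ that is smooth and projective over $k$. Write $a\colon X'\to X$ for the resulting morphism, and put $T'=a^{-1}(T)$. Embed $X'$ in some $\mathbb P^N\times P$. By \ref{lisse} and \ref{recall}(d), the cohomology sheaves of $a^!(\E(\hdag T))$ on local liftings of $X'$ glue to overconvergent isocrystals on $X'\setminus T'$. Let $M$ be their direct sum.

Let $\X_1$ be a formal scheme over an extension of $\V$, and let $h\colon X_1\to X'$ be such that $h^{-1}(T')$ is a divisor. By \ref{recall}(a) and (d),
\begin{equation}\label{compare}
(ah)^!(\E(\hdag T))\text{ is coherent}\iff\sp_*h^*M\text{ is }\D^\dag_{\X_1,\Q}\text{-coherent}.
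\end{equation}
Suppose that $\X_1$ is a curve over $\V'$. By (1) and \ref{reflect}, the complex $(ah)^!\E$ is coherent, and so is its local cohomology at each point of the finite set $h^{-1}(T')$. So the left side of \eqref{compare} holds, and $M$ is coherent on curves over $\V'$. By \ref{isoc}, both sides of \eqref{compare} then hold for all $\X_1$ and $h$.

\medskip
$2^\circ)$ \emph{The complex $\E(\hdag T)$ satisfies (3).}
Let $\X_1$ be connected over an extension $\V_1$, and let $f\colon X_1\to X$ be a $k$-morphism. By \ref{propA} over $\V_1$, it suffices to show that $f^!(\E(\hdag T))$ is coherent. If $f(X_1)\subset T$, this complex is zero.

Otherwise it is lisse outside $f^{-1}(T)$ by \ref{lisse}, and $X_1\times_XX'\to X_1$ is proper and surjective. By step $1^\circ$, each of its cohomology isocrystals satisfies the hypothesis of \ref{descent2} for this morphism. So its cohomology sheaves are $\D^\dag_{\X_1,\Q}$-coherent, and it is coherent by \ref{recall}(a).

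\medskip
$3^\circ)$ \emph{Induction.}
By the localization triangle, $\RG_T\E$ is coherent. It has support in $X\cap T\neq X$. It satisfies (1) for $X\cap T$, since $f^!\RG_T\E\simeq f^!\E$ when $f$ has image in $T$. By induction it satisfies (3). The same triangle shows that $\E$ satisfies (3).
\end{proof}

\begin{exem}\label{example}
The bound $\dim C\leq1$ cannot be lowered. Take $\PP=\widehat{\mathbb P}^1$ and $T=\{0,\infty\}$. For $\lambda\in\Z_p$, let $M_\lambda$ be the regular isocrystal of rank one with $t\nabla e=\lambda e$. The section $\Pi_m(t^{-N}e)$ equals $t^{-N}e$ if $\lambda\equiv N\bmod p^m$, and is zero otherwise. So $(*)$ holds at $0$ exactly when $v_p(\lambda-N)=o(N)$ as $N\to+\infty$. Apply \ref{criterion} and \ref{curve} at $0$ and at $\infty$. They show that $\sp_*M_\lambda$ is coherent exactly when $v_p(\lambda-N)=o(|N|)$ for $N\in\Z$, which is the classical non-Liouville condition.

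Let $\ell\geq2$ be prime to $p$. Put $n_1=1$, $n_{j+1}=p^{2n_j}$, and
\[
\lambda=\frac1\ell+\sum_{j\geq1}p^{n_j},\qquad N_j=1+\ell\sum_{i\leq j}p^{n_i}.
\]
Then $v_p(\ell\lambda-N_j)=n_{j+1}\geq N_j$ for large $j$, so $\sp_*M_{\ell\lambda}$ is not coherent.

For large $|N|$, let $j$ be maximal with $p^{n_j}\leq2\ell|N|$. The integer $N_j-\ell N$ is nonzero, being congruent to $1$ modulo $\ell$. Its archimedean size is $O(|N|)$ and less than $p^{n_{j+1}}$. Hence $v_p(\lambda-N)=v_p(N_j-\ell N)=O(\log|N|)$, and $\E=\sp_*M_\lambda$ is coherent.

Over any extension, the fibers of $\E$ vanish on $T$ and have rank one elsewhere. But its inverse image under $t\mapsto t^\ell$ is $\sp_*M_{\ell\lambda}$. So $\E$ is not overcoherent.
\end{exem}

\begin{rema}
The properness of $X$ in \ref{thmB} serves only to apply \ref{kedlaya}. Neither \ref{thmA} nor \ref{tame} needs it. We have not proved the curve criterion for arbitrary non-proper supports; our method would require \ref{kedlaya} for partially overconvergent isocrystals. We also do not know whether, for countable $k$, the curves defined over $\V$ suffice. Uncountability is used only to choose the very general points in \ref{generic} and \ref{spread}.
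\end{rema}

\end{document}
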